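# A short proof of the main theorem of Tweedie calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres (2026) proved that, in an additive-noise model, the numerator of a posterior expectation is obtained by applying an extended inverse Fourier transform to the observed density. His proof writes that density as a Bochner integral in a Banach space and identifies an auxiliary function through its action on test functions. We give a short proof that uses only scalar integrals: mollify the observed density, apply Fubini's theorem, and remove the mollifier. The proof also shows that the smoothness assumption on the noise can be replaced by the same assumption on the observed density.

## 1. The theorem

Let $Y=X+V$ in $\mathbb R^d$, where $X$ and $V$ are independent, $X$ has law $\mu$, and $V$ has density $p$. Then $Y$ has density $f=p*\mu$. Where $f(y)>0$, Bayes' formula gives

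$$
\mathbb E[g(X)\mid Y=y]=\frac1{f(y)}\int\lambda\,d\mu,
\qquad \lambda(x)=g(x)p(y-x).
$$

The problem is to compute $\int\lambda\,d\mu$ from $f$ alone. Torres [7] calls the map $p*\mu\mapsto\int\lambda\,d\mu$ the *Tweedie functional*.

### Notation

Functions are complex-valued, and $\mathscr S$ is the Schwartz space on $\mathbb R^d$. Let $\mathcal M$ be the space of finite complex Borel measures, with total variation norm $\|\cdot\|_1$. We identify $h\in L^1$ with the measure $h(x)\,dx$. For $\sigma\in\mathcal M$, put

$$
\widehat\sigma(\omega)=\int e^{-i\omega\cdot x}\,d\sigma(x).
$$

Thus $|\widehat\sigma|\le\|\sigma\|_1$ and $\widehat{\sigma*\tau}=\widehat\sigma\,\widehat\tau$.

Fix an integer $k\ge0$. Let $\Xi=\Xi^k$ be the space of integrable $C^k$ functions whose derivatives of orders $0,\dots,k$ vanish at infinity, with norm

$$
\|h\|_\Xi=\|h\|_1+\max_{|\alpha|\le k}\|\partial^\alpha h\|_\infty .
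$$

### Statement

**Theorem 1** (Torres [7, Theorem 2]). *Let $p\in\Xi$ be a probability density, let $\lambda\in C_0(\mathbb R^d)$, and let $q$ be measurable. Suppose that:*

- *(i) $\int |q(\omega)|(1+|\omega|)^{-N}\,d\omega<\infty$ for some $N\ge 0$.*
- *(ii) For some $C$, the functional $L_0\psi=\int q\,\widehat\psi$ satisfies $|L_0\psi|\le C\|\psi\|_\Xi$ for all $\psi\in\mathscr S$.*
- *(iii) $\int q\,\widehat p\,\widehat\psi=\int\lambda\,\psi$ for all $\psi\in\mathscr S$.*

*Then $L_0$ extends uniquely to a continuous linear functional $L$ on $\Xi$. For every $\mu\in\mathcal M$, the function $p*\mu$ belongs to $\Xi$ and*

$$
L(p*\mu)=\int\lambda\,d\mu. \tag{1}
$$

*In particular, $L_0f_n\to\int\lambda\,d\mu$ for every sequence $f_n\in\mathscr S$ converging to $p*\mu$ in $\Xi$.*

In the notation of [7], $p=f_V$, $\lambda=\lambda_{g,V,y}$ and $q=(2\pi)^{-d}\mathcal Q_{g,V,y}$. There $\psi^\sharp=(2\pi)^{-d}\widehat\psi$ and $\varphi_V(-\omega)=\widehat p(\omega)$. Hence $L_0=\mathcal F^{-1}\{\mathcal I_{\mathcal Q_{g,V,y}}\}$, and (i)–(iii) are exactly Torres's three conditions. Equation (1) says that the restriction of $L$ to $\mathcal A_V=\{p*\mu:\mu\in\mathcal M\}$ is the Tweedie functional.

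Torres also assumes that $\widehat p\ne0$ almost everywhere, so that this functional is well defined. We omit that assumption, since (1) itself shows that $\int\lambda\,d\mu$ depends only on $p*\mu$.

### Previous work

The case of Gaussian noise and $g(x)=x$ is Tweedie's formula, reported by Robbins [5]. Raphan and Simoncelli [4] gave operator formulas for posterior means and moments under other noise laws. The general theorem is due to Torres, and his is the only proof of it that I know. It runs as follows.

1. Show that mixtures lie in $\Xi$. Prove that $\mathscr S$ is dense in $\Xi$ by smooth cutoffs, Leibniz estimates and mollification.
2. Show that translations form a strongly continuous group on the Banach space $\Xi$. Represent $p*\mu$ as the Bochner integral $\int p(\cdot-x)\,d\mu(x)$.
3. Define $\Psi(x)=L(p(\cdot-x))$. Commute $L$ with a Bochner integral to obtain $\int\Psi\eta=L(p*\eta)$ for $\eta\in\mathscr S$.
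4. Compute $L(p*\eta)$ by approximating $p$ with Schwartz functions.
5. Deduce that $\Psi=\lambda$ as distributions, and then pointwise.
6. Commute $L$ with a second Bochner integral to obtain (1).

### What is new

The proof below never decomposes $p*\mu$ into translates of $p$. It rests on the observation that, for a fixed mollifier $\rho$, the map $h\mapsto\rho*h$ is bounded from $L^1$ to $\Xi$. We may therefore truncate $h$ by an indicator function, with no derivative estimates. This single approximation gives both the density of $\mathscr S$ and an absolutely convergent formula for $L(\rho*h)$. Condition (iii) then evaluates that formula directly.

The ingredients are classical. In particular, regularizing a deconvolution integral and transferring the regularization to the latent law is the idea behind the deconvolution kernel of Stefanski and Carroll [6]. See also [1, Section 2], and [2] for estimation of linear functionals. The contribution here is the use of this idea to prove Theorem 1, together with the extension in Section 3. No result of [7] is used.

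## 2. The proof

Fix a probability density $\rho\in C_c^\infty(\mathbb R^d)$ and put $\rho_\varepsilon(x)=\varepsilon^{-d}\rho(x/\varepsilon)$. We need two standard facts about convolution.

**(A)** *If $u\in\Xi$ and $\sigma\in\mathcal M$, then $u*\sigma\in\Xi$ and $\|u*\sigma\|_\Xi\le\|u\|_\Xi\|\sigma\|_1$.*

Indeed, for $|\alpha|\le k$, dominated convergence shows that $\partial^\alpha(u*\sigma)=(\partial^\alpha u)*\sigma$, and that this function is continuous and vanishes at infinity. It is bounded by $\|\partial^\alpha u\|_\infty\|\sigma\|_1$. Tonelli's theorem gives $\|u*\sigma\|_1\le\|u\|_1\|\sigma\|_1$.

**(B)** *If $h\in\Xi$, then $\rho_\varepsilon*h\to h$ in $\Xi$ as $\varepsilon\downarrow0$.*

Indeed, $\rho_\varepsilon*v\to v$ in $L^1$ if $v\in L^1$, and uniformly if $v$ is bounded and uniformly continuous [3, Theorem 8.14]. Apply the first statement to $h$ and the second to each $\partial^\alpha h\in C_0$, using $\partial^\alpha(\rho_\varepsilon*h)=\rho_\varepsilon*\partial^\alpha h$.

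**Proof of Theorem 1.** The Fourier transform of a Schwartz function decays faster than any power. So (i) gives $q\widehat\psi\in L^1$ for every $\psi\in\mathscr S$, and in particular $q\widehat{\rho_\varepsilon}\in L^1$.

*Step 1: the extension.* Let $h\in\Xi$ and $h_R=h\mathbf 1_{\{|x|\le R\}}$. Then $\rho_\varepsilon*h_R\in C_c^\infty$. For fixed $\varepsilon$, (A) gives

$$
\|\rho_\varepsilon*h_R-\rho_\varepsilon*h\|_\Xi
\le\|\rho_\varepsilon\|_\Xi\,\|h_R-h\|_1\longrightarrow0
\qquad(R\to\infty). \tag{2}
$$

By (2) and (B), $\mathscr S$ is dense in $\Xi$. By (ii), $L_0$ therefore has a unique continuous linear extension $L$. Since $\widehat{h_R}\to\widehat h$ uniformly, (2) also gives

$$
L(\rho_\varepsilon*h)
=\lim_{R\to\infty}\int q\,\widehat{\rho_\varepsilon}\,\widehat{h_R}
=\int q\,\widehat{\rho_\varepsilon}\,\widehat h. \tag{3}
$$

*Step 2: the identity.* Condition (iii), with $\psi=\rho_\varepsilon(\cdot-x)$, reads

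$$
\int q(\omega)\,\widehat{\rho_\varepsilon}(\omega)\,\widehat p(\omega)\,e^{-i\omega\cdot x}\,d\omega
=\int\lambda(x+\varepsilon t)\rho(t)\,dt
=:\lambda_\varepsilon(x).
$$

Integrate against $d\mu(x)$. Fubini's theorem applies because $q\widehat{\rho_\varepsilon}\in L^1$, $|\widehat p|\le1$ and $\mu$ is finite. It gives

$$
\int q\,\widehat{\rho_\varepsilon}\,\widehat p\,\widehat\mu=\int\lambda_\varepsilon\,d\mu. \tag{4}
$$

The function $f=p*\mu$ belongs to $\Xi$ by (A), and $\widehat f=\widehat p\,\widehat\mu$. Thus (3) and (4) say that

$$
L(\rho_\varepsilon*f)=\int\lambda_\varepsilon\,d\mu. \tag{5}
$$

Let $\varepsilon\downarrow0$. The left side tends to $Lf$ by (B). The right side tends to $\int\lambda\,d\mu$ by dominated convergence, since $\lambda_\varepsilon\to\lambda$ pointwise and $|\lambda_\varepsilon|\le\sup|\lambda|$. This proves (1). The assertion about sequences follows from the continuity of $L$. $\blacksquare$

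**Comparison.** Both proofs use (A), the mollifier theorem behind (B), extension by continuity, and a limit under a Fourier integral as in (3). Beyond these, the present proof needs only Fubini's theorem and dominated convergence for scalar integrals. It removes:

- Bochner integration, including the completeness of $\Xi$, strong measurability, and the commutation of integrals with bounded operators;
- the lemma on the translation group of $\Xi$;
- the auxiliary function $\Psi$ and its identification as a distribution;
- the smooth cutoffs and Leibniz estimates;
- the separate Schwartz approximation of the noise density.

**Remark on the existence theorem.** Torres's preliminary result [7, Theorem 1] is not needed above. For completeness we recall it with his argument, which is already short. Let $p$ be any density with $\widehat p\ne0$ almost everywhere. If $p*\mu=0$, then the continuous function $\widehat\mu$ vanishes almost everywhere, hence everywhere, and $\mu=0$ by Fourier uniqueness. So for every $\lambda\in C_0$, the rule $T(p*\mu)=\int\lambda\,d\mu$ defines a unique linear functional on $\mathcal A_V$. Its norm is at most $\|\lambda\|_\infty$ when $p*\mu$ is given the norm $\|\mu\|_1$.

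## 3. The same proof gives more

The original argument evaluates $L$ at translates of $p$, so it requires $p\in\Xi$. We used that hypothesis only to know that $p*\mu\in\Xi$. The noise therefore need not be smooth or even have a density. The function $\lambda$ may also have discontinuities.

**Theorem 2.** *Let $\nu$ be any probability measure on $\mathbb R^d$, and let $\mu\in\mathcal M$. Let $\lambda$ be a bounded Borel function that is continuous at $|\mu|$-almost every point. Assume (i), and assume (iii) with $\widehat\nu$ in place of $\widehat p$.*

*(a) The bounded continuous functions $K_\varepsilon(z)=\int q(\omega)\widehat{\rho_\varepsilon}(\omega)e^{-i\omega\cdot z}\,d\omega$ satisfy*

$$
\lim_{\varepsilon\downarrow0}\int K_\varepsilon\,d(\nu*\mu)=\int\lambda\,d\mu.
$$

*(b) If (ii) also holds and $\nu*\mu$ has a density $f\in\Xi$, then $Lf=\int\lambda\,d\mu$.*

**Proof.** The function $K_\varepsilon$ is bounded and continuous because $q\widehat{\rho_\varepsilon}\in L^1$. Apart from (iii), the only property of $\widehat p$ used to derive (4) was $|\widehat p|\le1$. Hence (4) holds with $\widehat\nu$ in its place, and Fubini's theorem gives

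$$
\int K_\varepsilon\,d(\nu*\mu)
=\int q\,\widehat{\rho_\varepsilon}\,\widehat\nu\,\widehat\mu
=\int\lambda_\varepsilon\,d\mu.
$$

We have $|\lambda_\varepsilon|\le\sup|\lambda|$, and $\lambda_\varepsilon\to\lambda$ at every continuity point of $\lambda$. Dominated convergence proves (a).

For (b), Step 1 involves neither the noise nor $\lambda$. So $L$ exists, and by (3) the middle integral above equals $L(\rho_\varepsilon*f)$. This tends to $Lf$ by (B). $\blacksquare$

When $\mu$ is the law of $X$, part (a) expresses the posterior numerator as $\lim_{\varepsilon\downarrow0}\mathbb E K_\varepsilon(Y)$, without condition (ii). The following example shows that part (b) covers cases outside Theorem 1.

**Example.** Take Laplace noise $p(v)=\frac12e^{-|v|}$ on $\mathbb R$, and $g(x)=\mathbf 1_{\{x\le a\}}$ with $a\le y$. Put

$$
c=\tfrac12e^{a-y},
\qquad
q(\omega)=\frac c{2\pi}(1-i\omega)e^{i\omega a}.
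$$

Fourier inversion gives $L_0\psi=c\,(\psi(a)-\psi'(a))$, so (i) and (ii) hold with $k=1$. Now $\widehat p(\omega)=(1+\omega^2)^{-1}$, and $(1+i\omega)^{-1}$ is the transform of $e^{-v}\mathbf 1_{\{v\ge0\}}$. Inversion therefore also gives

$$
\int q\,\widehat p\,\widehat\psi
=c\int_{-\infty}^a e^{x-a}\psi(x)\,dx
=\int\lambda\,\psi,
$$

which is (iii). Theorem 1 does not apply, because $p\notin\Xi^1$ and $\lambda$ jumps at $a$.

Suppose that the prior $\mu$ has no atoms. Then $\lambda$ is continuous $\mu$-almost everywhere. Moreover, $p$ is Lipschitz, and $p'$ is continuous away from $0$ and vanishes at infinity. Dominated convergence gives $f=p*\mu\in\Xi^1$. Theorem 2(b) yields

$$
\mathbb P(X\le a\mid Y=y)=\frac{e^{a-y}\,\bigl(f(a)-f'(a)\bigr)}{2f(y)}.
$$

This formula appears in [7, Table 2], for all priors and with a one-sided derivative. There it is derived by a separate calculation outside the main theorem.

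## References

1. D. Belomestny and A. Goldenshluger, *Density deconvolution under general assumptions on the distribution of measurement errors*, arXiv:1907.11024.
2. C. Butucea and F. Comte, *Adaptive estimation of linear functionals in the convolution model and applications*, Bernoulli **15** (2009), 69–98; arXiv:0902.1443.
3. G. B. Folland, *Real Analysis: Modern Techniques and Their Applications*, 2nd ed., Wiley, 1999.
4. M. Raphan and E. P. Simoncelli, *Least squares estimation without priors or supervision*, Neural Computation **23** (2011), 374–420.
5. H. Robbins, *An empirical Bayes approach to statistics*, Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability, vol. 1 (1956), 157–163.
6. L. A. Stefanski and R. J. Carroll, *Deconvoluting kernel density estimators*, Statistics **21** (1990), 169–184.
7. S. Torres, *Tweedie Calculus*, arXiv:2604.14486 (2026).
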